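# A short proof of the tight lower bound for the Hadwiger number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Lokshtanov, Mihajlin, Saurabh and Zehavi proved that the Hadwiger number of an $N$-vertex graph cannot be computed in time $N^{o(N)}$ unless the Exponential Time Hypothesis (ETH) fails. We prove this by one direct reduction from 3-Coloring, using two short lemmas. We cut the input into arbitrary blocks and label the blocks so that every adjacent pair of blocks has its own pair of labels. This removes the grouping machinery behind the original proof. A small modification gives a polynomial-time many-one reduction.

## 1. Introduction

Two disjoint vertex sets in a graph *touch* if some edge joins them. A graph $H$ has a *$K_t$ minor* if it has $t$ disjoint, nonempty, connected vertex sets that pairwise touch. These are called *branch sets*. The *Hadwiger number* of $H$ is the largest such $t$. For an $N$-vertex graph, brute force computes it in time $N^{O(N)}$.

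**Theorem 1** (Fomin, Lokshtanov, Mihajlin, Saurabh and Zehavi [4]). *Unless ETH fails, no algorithm computes the Hadwiger number of an $N$-vertex graph in time $N^{o(N)}$.*

Our proof uses one outside result, which is also the starting point of [4]. It follows from the Sparsification Lemma [6] and the classical linear-size reductions to 3-Coloring [5]; see [2, Section 2].

**Fact.** *Unless ETH fails, 3-Coloring of $n$-vertex graphs of maximum degree at most 4 cannot be solved in time $2^{o(n)}$.*

We prove the following unconditional statement from scratch.

**Theorem 2.** *Given an $n$-vertex graph $G$ of maximum degree at most 4, one can compute in deterministic time $2^{O(n^{4/5})}$ an integer $k=\Theta(n/\log n)$ and a list of $6k$-vertex graphs such that $G$ is 3-colorable if and only if some graph in the list has a $K_{5k}$ minor.*

Theorem 1 follows at once. For $N=6k$ we have $N^{o(N)}=2^{o(n)}$. Running an $N^{o(N)}$-time algorithm on the whole list would therefore decide 3-colorability in time $2^{o(n)}$.

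### Previous work

The only earlier reduction I know of that proves Theorem 1 is that of [4]. It builds on the lower bounds of Cygan et al. [2] for Graph Homomorphism and Subgraph Isomorphism, and has these steps.

1. Color the square of $G$ with $O(\log n)$ colors, balancing both the class sizes and the numbers of edges between classes [2].
2. Use this coloring to group the vertices into independent blocks, with at most one edge between any two blocks and with a proper coloring of the square of the block graph [2].
3. Encode 3-Coloring as List Homomorphism, using vectors indexed by the colors of neighboring blocks [2].
4. Prune the target graph and prove that it is then properly colored [4].
5. Guess how often each target vertex is used, obtaining List Subgraph Isomorphism [2, 3].
6. Reduce to Cross Matching, then to Structured Clique Contraction, and then to Hadwiger Number [4].

Braulov, Chukhin, Kulikov and Mihajlin [1] recently gave a reduction to Graph Homomorphism that starts from arbitrary blocks of size $r$. It also groups the edges and uses the Hajnal–Szemerédi theorem. Its target has $2^{O(r^2)}$ vertices, which is too many for our purpose when $r=\Theta(\log n)$.

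### What is new

Steps 1–4 contain most of the technical work, and we show that they are unnecessary. With only $O(\log n)$ colors, many adjacent pairs of blocks share a pair of colors. The blocks and the encoding must then be designed so that all these pairs impose the same constraint.

The reduction can in fact afford $O(n^{2/3})$ colors, which we call labels. That is enough to give every adjacent pair of blocks its own pair of labels. The blocks can then be arbitrary, and a coloring of a block needs no encoding. Steps 1–4 are replaced by the greedy argument of Lemma 3.

We keep the guessing of multiplicities from [2, 3]. From [4] we keep the use of a matching against a complemented graph, and the gadget of Lemma 4. We combine these in one construction and analyze the gadget directly, by counting singleton branch sets. Sections 2 and 3 contain the entire proof.

Section 4 is an optional strengthening. It removes the guessing and gives a polynomial-time many-one reduction, whereas the reduction in [4] produces $2^{O(n/\log n)}$ instances. I am not aware of an earlier polynomial-time reduction to Hadwiger Number with $O(n/\log n)$ vertices.

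### The status of ETH

Manuscripts released by OpenAI and Anthropic in October 2026 report that ETH is false; see [9] for an account. That would make Theorem 1 vacuously true. We make no use of those results, and the reduction keeps its content regardless of them.

According to [9], the new algorithms solve CNF-SAT instances with $L$ literal occurrences in time $2^{O(L/\sqrt{\log L})}$. By Theorem 2, as by the reduction in [4], a $2^{O(N)}$-time algorithm for the Hadwiger number would improve this to $2^{O(L/\log L)}$.

## 2. Two lemmas

A labeling of the vertices of a graph is *harmonious* if adjacent vertices get different labels and different edges get different unordered pairs of labels. This is a classical notion, and bounds sharper than the following one are known [7, 8].

**Lemma 3.** *Let $Q$ be a graph with $m$ edges and maximum degree at most $d$, where $d\ge1$. A harmonious labeling of $Q$ with at most $2m/d+2d^2+1$ labels can be found in polynomial time.*

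*Proof.* Call a vertex *light* if its current degree is at most $d$. While there are two light vertices that are nonadjacent and have no common neighbor, identify them. Such a step creates no loops or parallel edges. The new vertex has degree at most $2d$, and all other degrees are unchanged.

Label each vertex of $Q$ by the vertex of the final graph into which it was merged. This labeling is harmonious because no loops or parallel edges were created.

The final graph has $m$ edges, so at most $2m/d$ of its vertices are not light. Its light vertices are pairwise at distance at most 2, and all its degrees are at most $2d$. Hence there are at most $1+d+d(2d-1)=2d^2+1$ light vertices. ∎

Let $F$ be a graph whose vertex set is partitioned into $A$ and $B$, with $|A|=|B|=k\ge1$. A *good matching* of $F$ is a perfect matching between $A$ and $B$ whose edges, viewed as two-vertex sets, pairwise touch.

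Following [4], form a $6k$-vertex graph $F^+$ as follows. Add to $F$ a clique on $4k$ new vertices, split into halves $C$ and $D$. Then add all edges between $A$ and $C$, and all edges between $B$ and $D$.

**Lemma 4.** *$F^+$ has a $K_{5k}$ minor if and only if $F$ has a good matching.*

*Proof.* The $k$ edges of a good matching and the $4k$ single vertices of $C\cup D$ are the branch sets of a $K_{5k}$ minor.

Conversely, take $5k$ branch sets in $F^+$. There are only $6k$ vertices, so at least $4k$ branch sets are singletons, and these form a clique. A clique that meets $A\cup B$ lies within $A\cup B$, $A\cup C$ or $B\cup D$, so it has at most $3k$ vertices. The singletons are therefore exactly the vertices of $C\cup D$.

The other $k$ branch sets lie in $A\cup B$ and have at least two vertices each. Hence they are the edges of a perfect matching of $F$, and they pairwise touch. Each touches $C$, so it meets $A$. Each touches $D$, so it meets $B$. ∎

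## 3. Proof of Theorem 2

**Blocks.** By adding isolated vertices, assume $n\ge3^8$. Put
$$r=\lfloor\tfrac18\log_3 n\rfloor,\qquad k=\lceil n/r\rceil .$$
Add $kr-n$ more isolated vertices, and split the vertices arbitrarily into blocks $V_1,\dots,V_k$ of size $r$. Order each block, so that a *word* $x\in\{1,2,3\}^r$ specifies a coloring of any block.

For $i\ne j$, say that $(i,x)$ and $(j,y)$ *conflict* if coloring $V_i$ by $x$ and $V_j$ by $y$ makes some edge between $V_i$ and $V_j$ monochromatic. A proper 3-coloring of $G$ is thus a sequence of words $x_1,\dots,x_k$ such that each $x_i$ properly colors $G[V_i]$ and no two pairs $(i,x_i)$, $(j,x_j)$ conflict.

**Labels.** Let $Q$ be the graph on $A=\{1,\dots,k\}$ in which distinct $i,j$ are adjacent when $V_i$ and $V_j$ touch. It has at most $2n$ edges and maximum degree at most $4r\le n^{1/3}$. Lemma 3 with $d=\lceil n^{1/3}\rceil$ gives a harmonious labeling $\lambda$ of $Q$ with $O(n^{2/3})$ labels.

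**The graphs.** A *card* is a pair $(\ell,x)$ consisting of a label and a word. For every multiset $B$ of $k$ cards, define a graph $F_B$ on $A\cup B$, with one vertex for each copy of a card.

- **(E1)** Distinct $i,j\in A$ are adjacent unless $ij\in E(Q)$.
- **(E2)** A vertex $i\in A$ is adjacent to a card $(\ell,x)$ if and only if $\ell=\lambda(i)$ and $x$ properly colors $G[V_i]$.
- **(E3)** Two cards $(\ell,x)$ and $(\ell',y)$ are adjacent unless $Q$ has an edge $ij$ such that $\lambda(i)=\ell$, $\lambda(j)=\ell'$, and $(i,x)$ conflicts with $(j,y)$.

Output all the graphs $F_B^+$. There are $O(n^{2/3}\cdot3^r)=O(n^{19/24})$ different cards, and each occurs between $0$ and $k$ times in $B$. So there are at most $(k+1)^{O(n^{19/24})}\le2^{O(n^{4/5})}$ graphs, each built in polynomial time.

**Correctness.** By Lemma 4, it suffices to show that $G$ is 3-colorable if and only if some $F_B$ has a good matching.

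Consider any perfect matching between $A$ and $B$ in any $F_B$. By (E2), it matches each $i$ to a card $(\lambda(i),x_i)$, where $x_i$ properly colors $G[V_i]$. We claim that for $i\neq j$,

$$\text{the matching edges at $i$ and $j$ touch}\iff\text{$(i,x_i)$ and $(j,x_j)$ do not conflict.}\tag{$*$}$$

If $ij\notin E(Q)$, both sides hold: $i$ and $j$ are adjacent by (E1), and $G$ has no edge between $V_i$ and $V_j$.

If $ij\in E(Q)$, then $i$ and $j$ are nonadjacent by (E1). Since $\lambda(i)\ne\lambda(j)$, neither is adjacent to the other's card, by (E2). So the two matching edges touch exactly when the two cards are adjacent. Since $ij$ is the only edge of $Q$ with labels $\lambda(i)$ and $\lambda(j)$, rule (E3) makes the cards adjacent exactly when $(i,x_i)$ and $(j,x_j)$ do not conflict. This proves $(*)$.

By $(*)$, a good matching gives a proper 3-coloring of $G$. Conversely, given a proper 3-coloring $x_1,\dots,x_k$, let $B$ consist of the $k$ cards $(\lambda(i),x_i)$, and match each $i$ to its own card. These pairs are edges by (E2), and they pairwise touch by $(*)$. This proves Theorem 2, and hence Theorem 1. ∎

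**Remark.** Contracting a good matching turns $F^+$ into a complete graph. Conversely, a complete graph obtained from $F^+$ by at most $k$ contractions has at least $5k$ vertices. So the same graphs also prove the lower bound of [4] for Clique Contraction.

## 4. A polynomial-time many-one reduction

This section is not needed for Theorem 1. Above, we guessed $B$ because many blocks might need the same card. We can avoid guessing by letting different blocks read a card in different ways.

**Theorem 5.** *Given an $n$-vertex graph $G$ of maximum degree at most 4, one can compute in deterministic polynomial time an integer $t=O(n/\log n)$ and one $6t$-vertex graph that has a $K_{5t}$ minor if and only if $G$ is 3-colorable.*

*Proof.* Take the blocks, $Q$ and $\lambda$ from Section 3. Let $q=3^r\le n^{1/8}$. Construct the field $\mathbb F_q$ by exhaustive search for an irreducible polynomial, and identify its elements with the words in any way.

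Split each label class into as few classes of size at most $q^2/3$ as possible. The new labeling, still called $\lambda$, is harmonious and has $p\le O(n^{2/3})+3k/q^2$ labels. Give each block $i$ a *slope* $\alpha_i\in\mathbb F_q$, using each slope at most $q/3$ times within each class.

A card is now a triple $b=(\ell,u,v)$, where $\ell$ is a label and $u,v\in\mathbb F_q$. Block $i$ reads this card as the word
$$w_i(b)=v-\alpha_i u .$$
Let $B$ contain every card once, and put $t=|B|=pq^2$. Then
$$k\le t\le O(n^{11/12})+3k=O(n/\log n).$$

Define a graph $F$ on $A\cup B$ by (E1) and the following rules.

- A vertex $i\in A$ is adjacent to $b$ if and only if $b$ has label $\lambda(i)$ and $w_i(b)$ properly colors $G[V_i]$.
- Distinct cards $b,b'$ are adjacent unless $Q$ has an edge $ij$ such that $b$ has label $\lambda(i)$, $b'$ has label $\lambda(j)$, and $(i,w_i(b))$ conflicts with $(j,w_j(b'))$.

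Finally, enlarge $A$ by $t-k$ dummy vertices, each adjacent to all other vertices of $F$. Output $F^+$. By Lemma 4, it suffices to show that $F$ has a good matching if and only if $G$ is 3-colorable.

If a perfect matching between $A$ and $B$ matches each block $i$ to a card $b_i$, then $(*)$ holds with $x_i=w_i(b_i)$, by the same proof. So a good matching gives a proper 3-coloring.

Conversely, let $x_1,\dots,x_k$ be a proper 3-coloring. The cards with label $\lambda(i)$ form a copy of the plane $\mathbb F_q^2$. Those that block $i$ reads as $x_i$ form a line $L_i$ of slope $\alpha_i$ in this plane.

Consider a set $S$ of blocks that have the same label and together use exactly $s$ slopes. Then $s\le q$ and $|S|\le sq/3$. Two lines of different slopes share one point, so
$$\Bigl|\bigcup_{i\in S}L_i\Bigr|\ \ge\ sq-\binom s2\ \ge\ \frac{sq}{2}\ \ge\ |S|.$$
Hall's marriage theorem, applied to each label, gives distinct cards $b_i\in L_i$. Match each block $i$ to $b_i$, and match the remaining cards to the dummies. The matching edges at blocks pairwise touch by $(*)$, and a matching edge at a dummy touches all the others. So the matching is good. ∎
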